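\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{conj}{Conjecture}

\begin{document}
\title{Hamiltonian bonds in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph is dual Hamiltonian if its vertex set can be partitioned into
two induced trees. Jaeger conjectured in 1974 that every cyclically
4-edge-connected cubic graph has this property. We prove that almost all cubic
graphs have it. More generally, the probability that a random $d$-regular graph
on an even number of vertices is dual Hamiltonian tends to 1 if $3\le d\le 7$
and to 0 if $d\ge 8$.
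\end{abstract}

\section{Introduction}

The question of whether a graph has a Hamilton cycle has a dual form, in which
cycles are replaced by bonds, i.e.\ minimal edge cuts. Both sides of a bond in a
connected graph $G=(V,E)$ are connected, and so a bond has at most
\[ |E|-|V|+2 \]
edges. Equality holds exactly when each side induces a tree. Such a bond is
called {\bf Hamiltonian}, and a graph that has one is {\bf dual Hamiltonian}.
For a plane graph this says that the dual has a Hamilton cycle. Thus Whitney's
theorem \cite{Wh} on triangulations without separating triangles states that
cyclically 4-edge-connected cubic planar graphs are dual Hamiltonian. Jaeger
\cite{Ja} proposed that planarity is not needed:
\begin{conj}
Every cyclically 4-edge-connected cubic graph is dual Hamiltonian.
\end{conj}
\noindent
See Jackson and Whitehead \cite{JW} for more on this conjecture, and Costalonga
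\cite{Co} for some families of dual Hamiltonian graphs. Cubic dual Hamiltonian
graphs also arise in the quantum theory of angular momenta, where they are
called Yutsis graphs. Van Dyck, Brinkmann, Fack and McKay \cite{VBFM} showed that
recognizing them is NP-complete, but found that a heuristic locates the two
trees quickly in test graphs with up to 300,000 vertices (see also Aldred, Van
Dyck, Brinkmann, Fack and McKay \cite{AVBFM}).

Our concern is the typical regular graph. Let $G_{n,d}$ be a uniformly random
simple $d$-regular graph on $[n]$, where $d\ge3$ is fixed. An event occurs with
high probability (\whp) if its probability tends to 1 as $n\to\infty$. Robinson
and Wormald \cite{RW1,RW2} proved that $G_{n,d}$ has a Hamilton cycle \whp. Several
relatives of the dual problem have also been studied. Bau, Wormald and Zhou
\cite{BWZ} found the order of the largest induced forest in $G_{n,3}$ and bounded
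it for larger $d$. The limiting distribution of the number of spanning trees was
obtained by Greenhill, Kwan and Wind \cite{GKW} for $d=3$ and by Greenhill, Isaev
and Liang \cite{GIL} in general. For $d\le4$, a theorem of Kronk and Mitchem
\cite{KM} gives a partition of any connected $d$-regular graph other than $K_5$
into two induced forests, though these may have many components.

To our knowledge it has remained open whether $G_{n,d}$ is dual Hamiltonian \whp,
even for $d=3$. There is one obvious restriction. Exactly $(d-2)a+2$ edges leave
an induced tree on $a$ vertices, so the two trees have the same order and $n$ must
be even. We answer the question for every $d$:
\begin{theorem}\label{th1}
As $n\to\infty$ through even values,
\[
\Pr(G_{n,d}\text{ is dual Hamiltonian})\to
\begin{cases}1&\text{if }3\le d\le7,\\ 0&\text{if }d\ge8.\end{cases}
\]
Indeed, if $d\ge 8$ then \whp\ $G_{n,d}$ has no partition into two induced forests.
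\end{theorem}
\noindent
A positive proportion of labelled cubic graphs are cyclically 4-edge-connected
(Wormald \cite{Wo}). So Jaeger's conjecture holds for almost all of the graphs
to which it applies; we do not prove it for all of them. The proof also counts
the bonds.
\begin{theorem}\label{th2}
Let $3\le d\le 7$, let $n$ be even and let $N$ be the number of Hamiltonian bonds
of $G_{n,d}$. Then
\[ \E N\sim \frac{C_d}{n^2}\bfrac{(d-1)^{d-1}}{(2d(d-2))^{d/2-1}}^{n} \]
and $N/\E N$ converges in distribution to an almost surely positive random
variable $W_d$. The constant $C_d$ and the variable $W_d$ are given in \eqref{eq:W}.
Furthermore, if we choose a pair consisting of a simple $d$-regular graph on $[n]$
and one of its Hamiltonian bonds uniformly at random, then the resulting graph
$G^*_{n,d}$ is contiguous to $G_{n,d}$, i.e.\ the same events occur \whp\ in both.
\end{theorem}
In Section~\ref{sec:proof} we deduce both theorems from four moment estimates.
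These are established in the remaining sections.

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec:proof}

For $d\ge8$ a first moment bound is enough. For $d\le7$ we use the small subgraph
conditioning method of Robinson and Wormald \cite{RW1,RW2}, and most of the work
goes into the second moment.

Throughout, we set
\[ n=2m,\qquad k=d-1,\qquad r=d-2,\qquad \rho=\frac{k^{2k}}{(2dr)^r}. \]
Note that $d+r=2k$ and $dr+1=k^2$.

We work in the pairing model of Bollob\'as \cite{Bo}. There are $n$ cells with $d$
points each, $\Omega$ is the set of partitions of the $dn$ points into pairs, and $P$
is a uniformly random element of $\Omega$. Regarding cells as vertices and pairs as
edges turns $P$ into a multigraph. Let $X_j$ be the number of its cycles of length
$j\ge 1$. It is shown in \cite{Bo} that the $X_j$ converge jointly in distribution to
independent Poisson variables $Z_j$ with means
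\[ \lambda_j=\frac{k^j}{2j}. \]
Conditional on $X_1=X_2=0$ the multigraph is distributed as $G_{n,d}$, and this
event has probability bounded away from zero.

Let $Y$ be the number of ordered partitions $(A,B)$ of the cells such that $A$ and $B$
both induce trees in $P$. Let $Y_F$ be the number for which they both induce forests.
Here loops and double edges count as cycles.
\begin{lemma}\label{lem:forests}
If $d\ge8$ then $\E Y_F=o(1)$.
\end{lemma}
\begin{lemma}\label{lem:first}
For every $d\ge3$ we have $\E Y\sim k\,r^{-5/2}m^{-2}\rho^m$. If $d\le7$ then $\rho>1$.
\end{lemma}
\noindent
These two lemmas are proved in Section~\ref{sec:first}. By Markov's inequality,
Lemma~\ref{lem:forests} gives Theorem~\ref{th1} for $d\ge8$.

Suppose then that $3\le d\le7$. Let $\theta$ be a complex number with
$\theta+\theta^{-1}=2-r^2/k$ and put
\[ \zeta_j=\frac{k^{-j}+\theta^j+\theta^{-j}-4}{k^j}. \]
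We also need the positive constants
\[
q_1=k^2+k+1,\quad q_2=k^2+3k+1,\quad q_3=7k-k^2-1,\quad
R=\frac{16d^4}{q_2\sqrt{rq_1q_3}}.
\]
We write $(x)_i$ for the falling factorial.
\begin{lemma}\label{lem:cycles}
Let $3\le d\le7$. For fixed integers $i_1,\dots,i_t\ge0$,
\begin{equation}\label{eq:joint}
\frac{\E[Y(X_1)_{i_1}\cdots(X_t)_{i_t}]}{\E Y}\to
\prod_{j=1}^t\big(\lambda_j(1+\zeta_j)\big)^{i_j}.
\end{equation}
Furthermore $\zeta_1=-1$, $\zeta_j>-1$ for $j\ge2$, and
$\exp\big(\sum_j\lambda_j\zeta_j^2\big)=R$.
\end{lemma}
\noindent
Lemma~\ref{lem:cycles} is proved in Section~\ref{sec:cycles}.
\begin{lemma}\label{lem:second}
If $3\le d\le7$ then $\E Y^2\sim R\,(\E Y)^2$.
\end{lemma}
\noindent
Lemma~\ref{lem:second} is proved in Section~\ref{sec:second}. The last two lemmas
are the hypotheses of the following result (Theorem~1 and Lemma~1 of \cite{Jan}).
\begin{theorem}[Janson \cite{Jan}]\label{thm:ssc}
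Suppose that nonnegative integer valued random variables $X_j=X_j(n)$ converge jointly in
distribution to independent Poisson variables $Z_j$ with means $\lambda_j>0$.
Suppose that $Y=Y(n)\ge0$ has positive mean, that \eqref{eq:joint} holds for all
fixed $i_1,\dots,i_t$ with constants $\zeta_j\ge-1$, and that
\[ \frac{\E Y^2}{(\E Y)^2}\to\exp\Big(\sum_j\lambda_j\zeta_j^2\Big)<\infty. \]
Then, jointly with the $X_j$, the ratio $Y/\E Y$ converges in distribution to
\[ \prod_{j\ge1}(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}. \]
Almost surely, this product is positive unless $Z_j>0$ for some $j$ with
$\zeta_j=-1$. Also, for fixed $t$,
\[ \frac{\E[Y\mid X_1=\dots=X_t=0]}{\E Y}\to\prod_{j\le t}e^{-\lambda_j\zeta_j}. \]
\end{theorem}

Apply this theorem and condition on $X_1=X_2=0$, so that $Y$ becomes $2N$. We have
$\lambda_1\zeta_1=-k/2$ and $\lambda_2\zeta_2=r^4/(2k^2)-k^2/4$. With
Lemma~\ref{lem:first}, this gives the formula for $\E N$ and the limit law in
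Theorem~\ref{th2}, where
\begin{equation}\label{eq:W}
C_d=\frac{2k}{r^{5/2}}\exp\left(\frac k2+\frac{k^2}4-\frac{r^4}{2k^2}\right),
\qquad
W_d=\prod_{j\ge3}(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}.
\end{equation}
As $\zeta_j>-1$ for $j\ge3$, we have $W_d>0$ almost surely. Hence
$\Pr(N=0)\to0$, which completes the proof of Theorem~\ref{th1}.

It remains to check contiguity. For a set $\mathcal A$ of graphs, we have
\[ \Pr(G^*_{n,d}\in\mathcal A)=\frac{\E[N1_{\{G_{n,d}\in\mathcal A\}}]}{\E N}. \]
Since $\E N^2=O(\E Y^2)=O((\E N)^2)$, the Cauchy--Schwarz inequality bounds this
by $O(\Pr(G_{n,d}\in\mathcal A)^{1/2})$. In the other direction, for any
$\varepsilon>0$,
\[
\Pr(G_{n,d}\in\mathcal A)\le\Pr(N\le\varepsilon\E N)
+\varepsilon^{-1}\Pr(G^*_{n,d}\in\mathcal A).
\]
The first term on the right is at most $\Pr(W_d\le\varepsilon)+o(1)$, and
$\Pr(W_d\le\varepsilon)\to0$ as $\varepsilon\to0$. This proves Theorem~\ref{th2}.

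\section{Trees and forests: Proof of Lemmas~\ref{lem:forests} and~\ref{lem:first}}
\label{sec:first}

By a {\bf tree} (or {\bf forest}) on a set of cells we mean a set of disjoint pairs of
their points that forms a spanning tree (or forest) on these cells. The points that it
does not use are {\bf free}. We count trees as in \cite{GKW}, allowing cells of
different sizes for later use.
\begin{claim}\label{cl:trees}
Given $c$ cells of positive sizes $h_1,\dots,h_c$ with sum $H\ge2c-2$, the number of
trees on these cells is
\[ \frac{(H-c)!}{(H-2c+2)!}\prod_{i=1}^ch_i. \]
\end{claim}
\begin{proof}
This is clear for $c=1$. For $c\ge2$ there are $(c-2)!/\prod_i(\delta_i-1)!$ labelled
trees with given positive degrees $\delta_i$ summing to $2c-2$ (see Moon \cite{Mo}).
Each can be assigned points in $\prod_i(h_i)_{\delta_i}$ ways. So the total is
\[
(c-2)!\sum_{\delta}\prod_ih_i\binom{h_i-1}{\delta_i-1}
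=(c-2)!\binom{H-c}{c-2}\prod_ih_i. \qedhere
\]
\end{proof}
In particular, the number of trees on $j$ cells of size $d$ is
\begin{equation}\label{eq:tj}
t_j=d^j\frac{(kj)!}{(rj+2)!},
\end{equation}
and each has $rj+2$ free points. We make repeated use of the following consequence of
Stirling's formula and $|\Omega|\sim\sqrt2\,(2dm/e)^{dm}$:
\begin{equation}\label{eq:norm}
\frac{n!\,d^n}{|\Omega|}\bfrac{rm}{e}^{rm}\sim\sqrt{2\pi m}\bfrac{r}{2d}^{rm}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
We choose $A$ with $|A|=m$, a tree on each side, and a bijection between the two
sets of free points. By \eqref{eq:tj} and \eqref{eq:norm},
\[
\E Y=\frac{\binom nm t_m^2\,(rm+2)!}{|\Omega|}
=\frac{n!\,d^n}{|\Omega|}\cdot\frac{(km)!^2}{m!^2\,(rm+2)!}
\sim\frac{k}{r^{5/2}m^2}\rho^m.
\]
For $d=3,\dots,7$ the values of $\rho$ are $2^4/6$, $3^6/16^2$, $4^8/30^3$,
$5^{10}/48^4$ and $6^{12}/70^5$. The smallest is the last, which exceeds $1.29$.
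\end{proof}

Next we introduce two generating functions,
\[
T(x)=\sum_{j\ge1}\frac{t_j}{d^jj!}x^j,\qquad
f(x)=\sum_{j\ge1}(rj+2)(rj+1)\frac{t_j}{d^jj!}x^j=\sum_{j\ge1}\binom{kj}{j}x^j.
\]
Both have radius of convergence $x_c=r^r/k^k$. The substitution $x=u(1+u)^{-k}$ maps
$[0,1/r]$ increasingly onto $[0,x_c]$, and for $x<x_c$ we have
\begin{equation}\label{eq:gf}
T(x)=\frac ud-\frac{ru^2}{2d},\qquad f(x)=\frac{ku}{1-ru}.
\end{equation}
Indeed, by Lagrange inversion the coefficient of $x^j$ in $u/d-ru^2/(2d)$ is
\[
\frac1{dj}\left[\binom{kj}{j-1}-r\binom{kj}{j-2}\right]=\frac{(kj)!}{j!\,(rj+2)!},
\]
while the diagonal form of Lagrange inversion gives
\[
1+f(x)=\sum_{j\ge0}x^j[z^j](1+z)^{kj}=\frac1{1-kx(1+u)^{k-1}}=\frac{1+u}{1-ru}.
\]
By monotone convergence, $\tau=T(x_c)$ equals $1/(2dr)$.

\begin{proof}[Proof of Lemma~\ref{lem:forests}]
The number of forests with $c$ components on $a$ given cells is
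\[ \frac{a!\,d^a}{c!}[x^a]T(x)^c\le\frac{a!\,d^a}{c!}\tau^cx_c^{-a}. \]
Suppose that $|A|=a$ and that $A$ and $B$ induce forests with $c$ and $c'$ components.
The number of pairs joining $A$ to $B$ is
\[ ra+2c=r(n-a)+2c'=rm+c+c'. \]
In particular $c$ and $c'$ determine $a$. Therefore
\[
\E Y_F\le\frac{n!\,d^n}{|\Omega|\,x_c^n}\sum_{c,c'\ge0}\frac{(rm+c+c')!}{c!\,c'!}\tau^{c+c'}
=\frac{n!\,d^n}{|\Omega|\,x_c^n}\cdot\frac{(rm)!}{(1-2\tau)^{rm+1}}.
\]
By \eqref{eq:norm} this is $O(m\sigma^m)$, where
\[ \sigma=\frac{k^{2k}}{(2dr-2)^r}=\frac{k^2}{(2-4/k^2)^{k-1}}. \]
If $d\ge8$ then $k\ge7$, and so $\sigma\le k^2(49/94)^{k-1}$. This bound is decreasing for
$k\ge7$, because $(8/7)^2<94/49$. At $k=7$ it equals
$(7^7/94^3)^2=(823543/830584)^2<1$.
\end{proof}

\section{Short cycles: Proof of Lemma~\ref{lem:cycles}}\label{sec:cycles}

We adapt the computation made for a single spanning tree in \cite{GKW}. Fix a partition
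$(A,B)$ with $|A|=m$. Form a pairing $P^*$ from independent uniformly random trees on $A$
and on $B$, together with a uniformly random bijection between their free points. By
symmetry, the left side of \eqref{eq:joint} is the expectation of
$(X_1)_{i_1}\cdots(X_t)_{i_t}$ in $P^*$.

Let $Q$ be a set of $O(1)$ disjoint pairs, $s$ of which join $A$ to $B$. We estimate
$\Pr(Q\subseteq P^*)$. This is zero unless the other pairs of $Q$ form a forest on the
cells met by $Q$. Call the components of this forest, single cells included, the
{\bf pieces} of $Q$. Suppose that piece $i$ has $\ell_i$ cells, and $h_i$ points not used by
$Q$. If some $h_i=0$ then the probability is again zero for large $m$, so assume otherwise.

Let $A$ contain $p$ pieces with $L$ cells in total. Delete the points used by $Q$ and
merge each piece into one cell. This leaves $m-L+p$ cells in $A$, with $dm-2(L-p)-s$
points. By Claim~\ref{cl:trees}, the probability that the tree on $A$ contains these
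pieces and leaves the $s$ required points free is
\[
\frac{d^{m-L}}{t_m}\cdot\frac{(km-L+p-s)!}{(rm+2-s)!}\prod_ih_i
\sim\bfrac rk^s\prod_i\frac{h_ikm}{(dkm)^{\ell_i}},
\]
where the products are over the pieces in $A$. The same applies to $B$, and the bijection
then contains the $s$ crossing pairs with probability $1/(rm+2)_s$. So, taking the product
over all pieces,
\begin{equation}\label{eq:Q}
\Pr(Q\subseteq P^*)\sim\bfrac{r}{k^2m}^s\prod_i\frac{h_ikm}{(dkm)^{\ell_i}}=O(m^{-|Q|}).
\end{equation}

Suppose that $Q$ is a cycle of length $j$. It can occur only if $s$ is positive and even.
It then has $s$ pieces, which are paths lying alternately in $A$ and $B$, and $h_i=r\ell_i$.
Thus \eqref{eq:Q} becomes
\[ \Pr(Q\subseteq P^*)\sim(dkm)^{-j}\prod_{i=1}^s\frac{r^2\ell_i}{k}. \]
There are $s$ ways to give such a cycle a direction and an initial piece in $A$. The
number of cycles marked in this way whose successive pieces have $\ell_1,\dots,\ell_s$
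cells is asymptotic to $(dkm)^j$, since for each position we choose a cell, a point of
entry and a point of exit. Hence the expected number of $j$-cycles in $P^*$ tends to
\[
\lambda_j'=[z^j]\sum_{s=2,4,\dots}\frac{w(z)^s}{s}=-\frac12[z^j]\log\big(1-w(z)^2\big),
\quad\text{where } w(z)=\frac{r^2z}{k(1-z)^2}.
\]
The first expression shows that $\lambda_1'=0$ and $\lambda'_j>0$ for $j\ge2$. Put
\[ g(z)=(1-\theta z)(1-z/\theta)=(1-z)^2+r^2z/k. \]
Then
\[ 1-w(z)=\frac{(1-kz)(1-z/k)}{(1-z)^2},\qquad 1+w(z)=\frac{g(z)}{(1-z)^2}, \]
and so
\[ \lambda_j'=\frac{k^j+k^{-j}+\theta^j+\theta^{-j}-4}{2j}=\lambda_j(1+\zeta_j). \]

The product $(X_1)_{i_1}\cdots(X_t)_{i_t}$ counts sequences of distinct cycles. If two
cycles in a sequence share a cell then the union of the sequence has more pairs than
cells. By \eqref{eq:Q}, such sequences contribute $O(1/m)$ in total. For disjoint cycles,
the estimate \eqref{eq:Q} and the number of choices both factor asymptotically over the
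cycles. This proves \eqref{eq:joint}.

Finally we evaluate $\sum_j\lambda_j\zeta_j^2$. Its $j$th term is
\[
\frac{k^{-j}}{2j}\Big(k^{-2j}+\theta^{2j}+\theta^{-2j}+18-8k^{-j}
+(2k^{-j}-8)(\theta^j+\theta^{-j})\Big).
\]
We have $|\theta|=1$ for $d\le6$ and $\{\theta,\theta^{-1}\}=\{-3/2,-2/3\}$ for $d=7$.
In each case $|\theta|^{\pm2}<k$. So we may sum each part using
$\sum_jz^j/j=-\log(1-z)$, which gives
\[
\exp\Big(\sum_j\lambda_j\zeta_j^2\Big)=
\frac{(1-k^{-2})^4\,g(k^{-1})^4}
{(1-k^{-1})^9\,g(k^{-2})\sqrt{(1-k^{-3})\,g(k^{-1/2})\,g(-k^{-1/2})}}.
\]
This equals $R$, because
\begin{gather*}
1-k^{-1}=\frac rk,\qquad 1-k^{-2}=\frac{dr}{k^2},\qquad 1-k^{-3}=\frac{rq_1}{k^3},\\
g(k^{-1})=\frac{2r^2}{k^2},\qquad g(k^{-2})=\frac{r^2q_2}{k^4},\qquad
g(k^{-1/2})\,g(-k^{-1/2})=\frac{r^2q_3}{k^3}.
\end{gather*}
Lemma~\ref{lem:cycles} follows.

\section{Pairs of partitions: Proof of Lemma~\ref{lem:second}}\label{sec:second}

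In \cite{GKW,GIL} a pair of spanning trees is counted by first choosing the forest that
they have in common. We start in the same way. Here there are four forests, joined
cyclically by four trees, but the count reduces to a sum over one variable. Set
\[ \Psi(a,b)=[x^ay^a]\big(1+f(x)+f(y)\big)^{rb+2}. \]
\begin{claim}\label{cl:exact}
We have $\E Y^2=2\E Y+\sum_{a=1}^{m-1}S_a$ where, with $b=m-a$,
\[
S_a=\frac{n!\,d^n}{|\Omega|}\cdot\frac{(ra)!^2\,(rb)!^2}{(ra+2)!\,(rb+2)!}\,
\Psi(a,b)\Psi(b,a).
\]
\end{claim}
\begin{proof}
Given partitions $(A,B)$ and $(A',B')$ into sets of size $m$, let
\[ V_1=A\cap A',\quad V_2=A\cap B',\quad V_3=B\cap B',\quad V_4=B\cap A', \]
with indices taken modulo 4. Then $|V_1|=|V_3|=a$ and $|V_2|=|V_4|=b$, where $a+b=m$.
The cases $a=0$ and $a=m$ contribute $\E Y$ each, so let $0<a<m$.

Both partitions are counted by $Y$ exactly when $V_i\cup V_{i+1}$ induces a tree for
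every $i$. This is equivalent to the following two conditions.
\begin{itemize}
\item[(i)] Each $V_i$ induces a forest, with $c_i\ge1$ components say.
\item[(ii)] When the components are contracted, the pairs joining $V_i$ to $V_{i+1}$
form a spanning tree of $K_{c_i,c_{i+1}}$.
\end{itemize}
The pairs joining $V_1$ to $V_3$ and $V_2$ to $V_4$ are unrestricted.

Fix the forests in (i), and let $h_C$ be the number of free points of a component $C$.
Note that $\sum_{C\subseteq V_i}(h_C-2)=r|V_i|$. For $C\subseteq V_i$, let
$\delta_C\ge1$ and $\delta'_C\ge1$ be the numbers of pairs joining $C$ to $V_{i-1}$ and
to $V_{i+1}$. They must satisfy
\begin{equation}\label{eq:deg}
\sum_{C\subseteq V_i}(\delta_C-1)=c_{i-1}-1,\qquad
\sum_{C\subseteq V_i}(\delta'_C-1)=c_{i+1}-1.
\end{equation}
The number of spanning trees of $K_{c,c'}$ with given positive degrees $\delta_v$, summing
to $c+c'-1$ on each side, is $(c-1)!\,(c'-1)!/\prod_v(\delta_v-1)!$ (see \cite{Mo}).
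So, for given degrees satisfying \eqref{eq:deg}, the number of choices for the pairs in
(ii) is
\[
\prod_{i=1}^4(c_i-1)!^2\prod_C\frac{(h_C)_{\delta_C+\delta'_C}}{(\delta_C-1)!\,(\delta_C'-1)!}.
\]
The factor belonging to $C$ equals
\[ h_C(h_C-1)\,[y^{\delta_C-1}z^{\delta'_C-1}](1+y+z)^{h_C-2}. \]
Summing over the solutions of \eqref{eq:deg} therefore gives
\[
\prod_Ch_C(h_C-1)\prod_{i=1}^4\frac{(c_i-1)!^2\,(r|V_i|)!}{(c_{i-1}-1)!\,(c_{i+1}-1)!\,\nu_i!}
=\prod_Ch_C(h_C-1)\prod_{i=1}^4\frac{(r|V_i|)!}{\nu_i!},
\]
where $\nu_i=r|V_i|+2-c_{i-1}-c_{i+1}$, and the count is zero if some $\nu_i$ is negative.
Now $\nu_i$ is the number of points of $V_i$ that remain unpaired. As $\nu_1=\nu_3$ and
$\nu_2=\nu_4$, we can complete the pairing in $\nu_1!\,\nu_2!$ ways. Thus the number of
pairings that satisfy (ii) and have the given forests is
\begin{equation}\label{eq:ext}
\frac{(ra)!^2\,(rb)!^2}{(ra+2-c_2-c_4)!\,(rb+2-c_1-c_3)!}\prod_Ch_C(h_C-1).
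\end{equation}

By the definition of $f$, the sum of $\prod_Ch_C(h_C-1)$ over the forests on $V_i$ with
$c_i$ components is
\[ |V_i|!\,d^{|V_i|}\,[x^{|V_i|}]\frac{f(x)^{c_i}}{c_i!}. \]
This vanishes for $c_i=0$, so we may include that value in the sums. There are
$n!/(a!\,b!)^2$ choices for $V_1,\dots,V_4$. To finish, we sum \eqref{eq:ext} over
$c_1,c_3$ using
\[
[x^ay^a]\sum_{c_1+c_3\le rb+2}\frac{f(x)^{c_1}f(y)^{c_3}}{c_1!\,c_3!\,(rb+2-c_1-c_3)!}
=\frac{\Psi(a,b)}{(rb+2)!},
\]
and likewise over $c_2,c_4$.
\end{proof}

We estimate $\Psi$ by writing it in terms of a probability. For $0<x<x_c$ let
$\Lambda=1+2f(x)$, and let $\xi=(\xi_1,\xi_2)$ be the random vector with
\[ \E\big[y^{\xi_1}z^{\xi_2}\big]=\frac{1+f(xy)+f(xz)}{\Lambda}. \]
The sum $\xi_1+\xi_2$ has mean $\mu=x\Lambda'(x)/\Lambda$ and variance $v=x\mu'(x)>0$.
From \eqref{eq:gf} we obtain
\[ xf'(x)=\frac{ku(1+u)}{(1-ru)^3}=F(f),\quad\text{where } F(f)=f(1+f)(1+rf/k). \]
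It follows that $\mu=2F(f)/(1+2f)$ and $v/\mu=F'(f)-\mu$. Expanding both sides verifies
the identity $6F(f)-(F'(f)-1)(1+2f)=(d/k)f(2+f)$, and so
\begin{equation}\label{eq:var}
\frac v\mu=1+2\mu-\eta,\quad\text{where }\eta=\frac dk\cdot\frac{f(2+f)}{1+2f}.
\end{equation}
As $x$ goes from $0$ to $x_c$, both $f$ and $\mu$ increase from $0$ to $\infty$. So we
can regard $x,f,\Lambda,v$ and $\eta$ as smooth functions of $\mu>0$. The value that
matters is $\mu=2/r$. There $f=1/r$, $u=1/(dr)$ and
\begin{equation}\label{eq:centre}
x=\frac{(dr)^r}{k^{2k}},\qquad \Lambda=\frac dr,\qquad
\eta=\frac{2k-1}{kr},\qquad v=\frac{2q_1}{kr^2}.
\end{equation}

Let $I(\mu)=\log\Lambda-\mu\log x$. For $0<\alpha<1$ and $\beta=1-\alpha$, define
\[
\psi(\alpha)=r\beta\,I\bfrac{2\alpha}{r\beta},\qquad
\phi(\alpha)=r(\alpha\log\alpha+\beta\log\beta)+\psi(\alpha)+\psi(\beta).
\]
By \eqref{eq:centre},
\begin{equation}\label{eq:top}
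\bfrac{r}{2d}^re^{\phi(1/2)}=\rho^2.
\end{equation}
\begin{lemma}\label{lem:phi}
Let $3\le d\le7$. Then $\phi''(1/2)=-4rq_3/q_1$, and there is a constant $\gamma>0$ such that
\[ \phi(\alpha)\le\phi(1/2)-\gamma(\alpha-1/2)^2\qquad\text{for }0<\alpha<1. \]
\end{lemma}
\noindent
We postpone the proof to Section~\ref{sec:phi} and first complete the proof of
Lemma~\ref{lem:second}.

Taking $\mu=2a/(rb)$, we have
\begin{equation}\label{eq:Psi}
\Psi(a,b)=\Lambda^{rb+2}x^{-2a}p(a,b)=\Lambda^2e^{m\psi(a/m)}p(a,b),
\end{equation}
where $p(a,b)$ is the probability that $rb+2$ independent copies of $\xi$ sum to $(a,a)$.
We split the sum in Claim~\ref{cl:exact} into two ranges.

\medskip\noindent
{\bf Case 1.} $|a-m/2|>m^{3/5}$.

Since $f\le\mu\le2m$, we have $\Lambda=O(m)$ in \eqref{eq:Psi}. We use $p(a,b)\le1$, and treat
$\Psi(b,a)$ in the same way. Then Stirling's formula, \eqref{eq:norm}, \eqref{eq:top} and
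Lemma~\ref{lem:phi} give, uniformly in $a$,
\[ S_a\le m^{O(1)}\bfrac r{2d}^{rm}e^{m\phi(a/m)}\le m^{O(1)}\rho^{2m}e^{-\gamma m^{1/5}}. \]
By Lemma~\ref{lem:first} these terms sum to $o((\E Y)^2)$.

\medskip\noindent
{\bf Case 2.} $|a-m/2|\le m^{3/5}$.

Here $\mu\to2/r$. As $\xi$ is symmetric in its coordinates and $\xi_1\xi_2=0$, the variables
$\xi_1+\xi_2$ and $\xi_1-\xi_2$ are uncorrelated, with variances $v$ and $v+\mu^2$. So by
\eqref{eq:centre} the covariance matrix $\Sigma$ of $\xi$ satisfies
\[ \det\Sigma=\frac{v(v+\mu^2)}4\to\frac{q_1q_2}{k^2r^4}. \]
The sum of the $rb+2$ copies of $\xi$ has mean $(a+\mu,a+\mu)$, which is within $O(1)$ of
$(a,a)$. The local limit theorem now gives
\[ p(a,b)\sim\frac1{2\pi(rb+2)\sqrt{\det\Sigma}}\sim\frac{kr}{\pi m\sqrt{q_1q_2}}. \]
(The usual proof by Fourier inversion is uniform in $a$. Indeed, $x$ stays in a compact
subinterval of $(0,x_c)$, so $\xi$ has bounded third moments and takes each of the values
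$(0,0),(1,0),(0,1)$ with probability bounded away from zero. The latter gives
$|\E e^{it\cdot\xi}|\le e^{-\varepsilon|t|^2}$ on $[-\pi,\pi]^2$ for a fixed
$\varepsilon>0$.) The same estimate holds for $p(b,a)$. Stirling's formula,
\eqref{eq:norm}, \eqref{eq:top} and \eqref{eq:Psi} then give, uniformly in $a$,
\[
S_a\sim\sqrt{2\pi m}\cdot\frac{\pi rm}{(rm/2)^4}\cdot\frac{d^4}{r^4}\cdot
\frac{k^2r^2}{\pi^2m^2q_1q_2}\cdot\rho^{2m}e^{m(\phi(a/m)-\phi(1/2))}.
\]
By symmetry $\phi'(1/2)=0$, and so the exponent in the last factor is
$\phi''(1/2)(a-m/2)^2/(2m)+O(m^{-1/5})$. The sum of this factor over our range is
therefore asymptotic to
\[ \sqrt{\frac{2\pi m}{|\phi''(1/2)|}}=\sqrt{\frac{\pi mq_1}{2rq_3}}. \]

Combining the two cases, we have
\[
\sum_{a=1}^{m-1}S_a\sim\frac{16d^4}{q_2\sqrt{rq_1q_3}}\cdot\frac{k^2}{r^5m^4}\rho^{2m}
\sim R\,(\E Y)^2.
\]
Since $\rho>1$, the term $2\E Y$ in Claim~\ref{cl:exact} is negligible. This proves
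Lemma~\ref{lem:second}.

\subsection{Proof of Lemma~\ref{lem:phi}}\label{sec:phi}

By symmetry we may assume that $\alpha\ge1/2$. Let the subscripts $0,1,2$ indicate
evaluation at
\[ \mu_0=\frac2r,\qquad \mu_1=\frac{2\alpha}{r\beta},\qquad \mu_2=\frac{2\beta}{r\alpha} \]
respectively, so that $\mu_2\le\mu_0\le\mu_1$. We have $I'(\mu)=-\log x$ and
$I''(\mu)=-1/v$, and hence $\psi''(\alpha)=-4/(r\beta^3v_1)$ and
$\psi''(\beta)=-4/(r\alpha^3v_2)$. This gives
\begin{equation}\label{eq:phi2}
\phi''(\alpha)=\frac r{\alpha\beta}\left(1-\frac2{\kappa_1}-\frac2{\kappa_2}\right),
\end{equation}
where, by \eqref{eq:var}, the positive numbers $\kappa_1,\kappa_2$ are
\[
\kappa_1=\frac{r\beta v_1}{\mu_1}=r\beta+4\alpha-r\beta\eta_1,\qquad
\kappa_2=\frac{r\alpha v_2}{\mu_2}=r\alpha+4\beta-r\alpha\eta_2.
\]
At $\alpha=1/2$ both equal $q_1/(2k)$, by \eqref{eq:centre}. So
$\phi''(1/2)=4r(1-8k/q_1)=-4rq_3/q_1$, as required.

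Now $\eta$ is an increasing function of $f$, while
\[ \frac\eta\mu=\frac d2\cdot\frac{2+f}{1+f}\cdot\frac1{k+rf} \]
is a decreasing one. Thus $\eta_1\ge\eta_0$ and
$\eta_2\ge\eta_0\mu_2/\mu_0=\eta_0\beta/\alpha$. It follows that
\[
\kappa_1+\kappa_2\le r+4-2r\eta_0\beta=k+3-\Big(4-\frac2k\Big)\beta
\le9-\frac{11\beta}3=\frac{11\alpha+16}3.
\]
The two sides of the second inequality differ by $(6-k)(1-\beta/(3k))$, which is
nonnegative because $d\le7$. Since $1/\kappa_1+1/\kappa_2\ge4/(\kappa_1+\kappa_2)$,
equation \eqref{eq:phi2} yields
\[ \phi''(\alpha)\le\frac r{\alpha(1-\alpha)}\cdot\frac{11\alpha-8}{11\alpha+16}. \]
Integrating twice from $1/2$, we obtain $\phi(\alpha)-\phi(1/2)\le rJ(\alpha)$, where
\[ J(\alpha)=\int_{1/2}^\alpha\frac{\alpha-t}{t(1-t)}\cdot\frac{11t-8}{11t+16}\,dt. \]
The integrand is uniformly bounded, so $J$ is continuous on $[1/2,1]$. We have
$J(1/2)=J'(1/2)=0$ and $J''<0$ on $[1/2,8/11)$, and therefore $J<0$ on $(1/2,8/11]$.
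On $[8/11,1]$ the function $J$ is convex, and
\[
J(1)=\int_{1/2}^1\left(\frac{33}{2(11t+16)}-\frac1{2t}\right)dt
=\frac12\log\frac{54^3}{2\cdot43^3}=\frac12\log\frac{78732}{79507}<0.
\]
So $J<0$ on all of $(1/2,1]$. As $J''(1/2)<0$, the ratio $J(\alpha)/(\alpha-1/2)^2$ extends
to a continuous negative function on $[1/2,1]$. It is therefore bounded away from zero, and
the lemma follows. \qed

\vskip5mm
\noindent
{\bf Final Remark.} Our proof shows that the two trees exist but does not find them. It
would be interesting to prove that some polynomial time algorithm, for instance the
heuristic of \cite{VBFM}, finds a Hamiltonian bond in $G_{n,3}$ \whp. We also do not know
the asymptotic size of the largest bond of $G_{n,d}$ when $d\ge8$.

\begin{thebibliography}{99}

\bibitem{AVBFM} R.~E.~L. Aldred, D. Van Dyck, G. Brinkmann, V. Fack and B.~D. McKay,
Graph structural properties of non-Yutsis graphs allowing fast recognition,
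{\em Discrete Applied Mathematics} 157 (2009), 377--386.

\bibitem{BWZ} S. Bau, N.~C. Wormald and S. Zhou, Decycling numbers of random regular
graphs, {\em Random Structures and Algorithms} 21 (2002), 397--413.

\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number
of labelled regular graphs, {\em European Journal of Combinatorics} 1 (1980), 311--316.

\bibitem{Co} J.~P. Costalonga, A note on construction of dual-Hamiltonian graphs,
arXiv:1712.02377.

\bibitem{GIL} C. Greenhill, M. Isaev and G. Liang, Spanning trees in random regular uniform
hypergraphs, {\em Combinatorics, Probability and Computing} 31 (2022), 29--53.

\bibitem{GKW} C. Greenhill, M. Kwan and D. Wind, On the number of spanning trees in random
regular graphs, {\em Electronic Journal of Combinatorics} 21 (2014), P1.45.

\bibitem{JW} B. Jackson and C.~A. Whitehead, Some remarks on Jaeger's dual-hamiltonian
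conjecture, {\em Annales de l'Institut Fourier} 49 (1999), 921--926.

\bibitem{Ja} F. Jaeger, On vertex-induced forests in cubic graphs, in {\em Proceedings of the
Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing} (1974), 501--512.

\bibitem{Jan} S. Janson, Random regular graphs: asymptotic distributions and contiguity,
{\em Combinatorics, Probability and Computing} 4 (1995), 369--405.

\bibitem{KM} H.~V. Kronk and J. Mitchem, Critical point-arboritic graphs,
{\em Journal of the London Mathematical Society} (2) 9 (1975), 459--466.

\bibitem{Mo} J.~W. Moon, {\em Counting Labelled Trees}, Canadian Mathematical Monographs 1,
1970.

\bibitem{RW1} R.~W. Robinson and N.~C. Wormald, Almost all cubic graphs are Hamiltonian,
{\em Random Structures and Algorithms} 3 (1992), 117--125.

\bibitem{RW2} R.~W. Robinson and N.~C. Wormald, Almost all regular graphs are Hamiltonian,
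{\em Random Structures and Algorithms} 5 (1994), 363--374.

\bibitem{VBFM} D. Van Dyck, G. Brinkmann, V. Fack and B.~D. McKay, To be or not to be Yutsis:
algorithms for the decision problem, {\em Computer Physics Communications} 173 (2005), 61--70.

\bibitem{Wh} H. Whitney, A theorem on graphs, {\em Annals of Mathematics} 32 (1931), 378--390.

\bibitem{Wo} N.~C. Wormald, The asymptotic connectivity of labelled regular graphs,
{\em Journal of Combinatorial Theory, Series B} 31 (1981), 156--167.

\end{thebibliography}
\end{document}
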